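\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title[Random Plane Rotations and Independent Normals]
{\bf Distances between Products of Random Plane Rotations, Haar Matrices and Independent Normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma_T$ be the product of $T$ independent random coordinate plane rotations of $\R^n$, that is, Kac's walk on $SO(n)$. The whole matrix needs order $n^2$ steps to become Haar distributed. We prove that a part of it needs only about as many steps as the part has dimensions. For fixed $\delta>0$, any $d$ linear measurements of $\Gamma_T$ that satisfy a mild spreading condition are close in total variation to those of a Haar matrix once $T\ge C(n\log n+dn^{\delta})$, while $T\ge d$ is necessary. The condition is automatic if $d\le n^{1-\delta}$. In particular, a $p\times q$ submatrix of $\sqrt n\,\Gamma_T$ with $pq\le n^{1-\delta}$ is close to a matrix of independent normals after $O(n\log n)$ steps, and this order is optimal. After $n^{1+\delta}$ steps the normal approximation has the same threshold $pq=o(n)$ that Jiang and Ma found for Haar matrices. A unitary version shows that random interferometers of logarithmic depth have the Gaussian submatrices used in boson sampling.
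\end{abstract}

\maketitle

\section{Introduction}

Let $SO(n)$ be the group of rotations of $\R^n$ and let $U$ be Haar distributed on it. For a pair $e=\{i,j\}$ with $i<j$, let $\Omega_e$ be the matrix with $(i,j)$ entry $1$, $(j,i)$ entry $-1$ and zeros elsewhere. Take independent uniform pairs $e_1,e_2,\ldots$ and independent uniform angles $\theta_1,\theta_2,\ldots$, and put
\[
\Gamma_T=R_1R_2\cdots R_T,\qquad R_g=\exp(\theta_g\Omega_{e_g}).
\]
This is Kac's walk, which Hastings \cite{Has} proposed as a way to generate random orthogonal matrices. We call the $R_g$ \emph{gates} and $\mathbf e=(e_1,\ldots,e_T)$ the \emph{wiring}. Let $\mathbf G$ be a $p\times q$ matrix of independent standard normals. We compare parts of $\Gamma_T$ with the same parts of $U$, and with $\mathbf G$.

For Haar matrices the comparison with normals is well understood. Diaconis and Freedman \cite{DF} treated $p=o(n)$ entries of one column. Jiang \cite{J06}, answering a question of Diaconis, showed that the $p\times q$ corner of $\sqrt n\,U$ is close to $\mathbf G$ in total variation if $p,q=o(\sqrt n)$. Jiang and Ma \cite{JM} and Stewart \cite{St} extended this to $pq=o(n)$, and it is proved in \cite{JM} that the approximation fails if $pq/n\to\sigma>0$.

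A Haar matrix has $n(n-1)/2$ parameters, so it is expensive to generate, to store and to apply. For this reason one would like to use $\Gamma_T$ with $T$ close to $n$, as is done in dimension reduction \cite{AC,JPSSS}. The law of such a matrix is singular, and the proofs above, which start from the density of a Haar submatrix, give no information about it. Two questions arise.

(1) Does the normal approximation of submatrices survive when $U$ is replaced by $\Gamma_T$ with $T$ close to $n$?

(2) How many steps are needed before $d$ given entries, or $d$ given linear measurements, have their Haar distribution?

The known mixing results concern whole columns. One column mixes in total variation in order $n\log n$ steps (Pillai and Smith \cite{PS17}), with cutoff from a coordinate start (Jain and Mizgerd \cite{JaM}). The whole matrix mixes in $O(n^2\log n)$ steps by \cite{PS26}, and in order $n^2$ steps by the recent preprints of Liu \cite{Liu} and Y.~Jiang \cite{YJ}. The work closest to ours is that of Pillai, Smith and Vaikuntanathan \cite{PSV} on the pseudo-mixing of the walk, that is, on the ways in which it looks Haar distributed long before it has mixed. They prove that $k$ columns mix in the Wasserstein distance in $O(n\log n\cdot\max\{k,\log n\})$ steps. Any argument that mixes $k$ whole columns needs order $nk$ steps, although a $k\times k$ corner has only $k^2$ entries.

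We answer (1) affirmatively, and we answer (2) up to a factor $n^{o(1)}$ for a large class of measurements. Table \ref{tab} shows the case of square corners.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
source & distance & number of steps\\
\midrule
\cite{Liu,YJ} & total variation & $O(n^2)$\\
\cite{PSV} & Wasserstein & $O(n^{1+a}\log n)$\\
this paper, $0<a<1/2$ & total variation & $O(n\log n)$, optimal order\\
this paper, $1/2\le a<1$ & total variation & $n^{2a+o(1)}$, optimal exponent
\end{tabular}
\medskip
\caption{\small\it Steps after which the $n^a\times n^a$ corner of $\Gamma_T$ is close to that of $U$.}
\label{tab}
\end{table}

We now fix the terminology. As in \cite{JM}, $\|\mu-\nu\|_{\TV}=2\sup_{S}|\mu(S)-\nu(S)|$, and $\cL(X)$ is the law of $X$. The total variation and Hellinger distances tend to zero together. The Kullback-Leibler distance is of no use here: for every $T$ the first row of $\Gamma_T$ is untouched with positive probability, which makes it infinite.

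Let $\cE$ be a subspace of $\R^{n\times n}$ with a basis $H_1,\ldots,H_d$ that is orthonormal for $\ip XY=\tr(X'Y)$. The corresponding measurements are
\[
\Pi(X)=\sqrt n\,\big(\ip{H_1}X,\ldots,\ip{H_d}X\big)\in\R^d .
\]
Write $\|\cdot\|$ for the operator norm. We say that $\cE$ is \emph{$\delta$-regular} if one of the following holds:
\begin{itemize}
\item[(a)] $\|\sum_aH_aH_a'\|\le n^{1-\delta}$ and $\|\sum_aH_a'H_a\|\le n^{1-\delta}$;
\item[(b)] $\cE$ consists of the matrices supported on the $p\times q$ corner, where $\max\{p,q\}\le n/2$ and $\min\{p,q\}\le n^{1-\delta}$.
\end{itemize}
Condition (a) holds for \emph{every} subspace of dimension $d\le n^{1-\delta}$. It also holds for every set of entries with at most $n^{1-\delta}$ in each row and column. In both cases (a) and (b), $d\le n^{2-\delta}$.

\begin{thm}\label{main}
Let $\delta\in(0,1)$ and $K>0$. There is $C=C(\delta,K)$ such that the following holds for all $n\ge C$ and every $\delta$-regular subspace of dimension $d$.
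\begin{itemize}
\item[(i)] If $T\ge C(n\log n+dn^\delta)$, then
\[
\E\,\big\|\cL(\Pi(\Gamma_T)\mid\mathbf e)-\cL(\Pi(U))\big\|_{\TV}\le n^{-K}.
\]
\item[(ii)] If $T<d$, then $\|\cL(\Pi(\Gamma_T))-\cL(\Pi(U))\|_{\TV}=2$.
\end{itemize}
\end{thm}

By convexity, (i) also holds without the conditioning. As stated, it says more: for most wirings, the randomness of the angles alone is enough. Combining it with \cite{JM} answers question (1).

\begin{thm}\label{normal}
Let $\delta\in(0,1)$. Let $\mathbf Z$ be the $p\times q$ upper-left corner of $\Gamma_T$, where $p,q,T$ depend on $n$, and put $D_n=\|\cL(\sqrt n\,\mathbf Z)-\cL(\mathbf G)\|_{\TV}$.
\begin{itemize}
\item[(i)] There is $C=C(\delta)$ such that $D_n\to0$ if $pq\le n^{1-\delta}$ and $T\ge Cn\log n$.
\item[(ii)] If $\max\{p,q\}\ge n^\delta$ and $T\le\frac\delta3\,n\log n$, then $D_n\to2$.
\item[(iii)] Suppose $T\ge n^{1+\delta}$. Then $D_n\to0$ if $pq/n\to0$, and $\liminf D_n>0$ if $pq/n\to\sigma\in(0,\infty)$.
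\end{itemize}
\end{thm}

The unitary walk is defined in the same way, with each gate Haar distributed on the copy of $U(2)$ that acts on the pair $e_g$.

\begin{thm}\label{unitary}
Part (i) of Theorem \ref{main} holds for the unitary walk, with $U$ Haar distributed on $U(n)$, for complex subspaces that satisfy (a) with conjugate transposes. In particular, there is $C=C(\delta)$ such that for $T=\lceil Cn\log n\rceil$ and $k\le n^{1/2-\delta}$, the total variation distance between any fixed $k\times k$ submatrix of $\sqrt n\,\Gamma_T$ and a matrix of independent standard complex normals tends to zero. With probability tending to one, these $T$ gates can be arranged in $O(\log n)$ layers of disjoint gates.
\end{thm}

\noindent\textbf{Remarks and future questions}

\textbf{A}. Agreement of moments is easy to prove for Kac's walk. The difficulty is to pass from moments of bounded order to total variation in $d$ dimensions, with $d$ almost as large as $T$. The proof has three main elements.
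\begin{enumerate}
\item We condition on the angles of one block of gates up to a small Gaussian noise and expand to high order in that noise. All terms but the last are determined by moments (Lemma \ref{expand}).
\item The last term is a large tensor, but it becomes small when it is measured. Its partial traces, and those of the measurement, are governed by the vertex cover number of one graph, and the two bounds offset each other (Lemmas \ref{traces} and \ref{damp}).
\item The derivatives are removed from the test function by integration by parts in a second block, at a logarithmic cost per derivative (Lemma \ref{smooth}).
\end{enumerate}

\textbf{B}. Several tools are borrowed. The recursion in Lemma \ref{expand} is the iterated covariance identity of Nourdin and Peccati \cite{NP}. The idea of using matching moments to reach a high order is that of Fathi's higher-order Stein kernels \cite{Fa}. Integration by parts in the angles comes from Malliavin calculus, which was applied to Kac's walk in \cite{PS26}. The use of the Casimir operator in Lemma \ref{moments} follows Haah, Liu and Tan \cite{HLT}, and Lemma \ref{matrixP} is a form of an inequality of Huang and Tropp \cite{HT}.

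\textbf{C}. The hardness argument for boson sampling by Aaronson and Arkhipov \cite{AA} rests on the closeness of small submatrices of a Haar unitary matrix to Gaussian matrices. See \cite{SGGM} for recent work on this ``hiding'' property and \cite{GOJ} for shallow circuits. Theorem \ref{unitary} gives this closeness for $k$ photons in $n\ge k^{2+\delta}$ modes at depth $O(\log n)$, with long-range beam splitters. We do not claim a complexity-theoretic statement.

\textbf{D}. We do not know whether the factor $n^\delta$ can be removed from Theorem \ref{main}. In particular, it remains open whether $O(n\log n)$ steps suffice in the whole range $pq=o(n)$. Our measurements are chosen in advance, and it would be interesting to allow adaptive ones.

\medskip
The rest of the paper is organized as follows.

\noindent\textbf{Section \ref{s2}: Proof of Theorem \ref{main}.}

Section \ref{s21}: Preliminary Results.

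Section \ref{s22}: The Proof of Theorem \ref{main}.

\noindent\textbf{Section \ref{s3}: Proofs of Theorems \ref{normal} and \ref{unitary}.}

\noindent\textbf{Section \ref{s4}: Appendix.}

\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{Preliminary Results}\label{s21}

Fix $\delta$, $K$ and a $\delta$-regular subspace. Let $C_1\ge1$ be a large constant, to be chosen last, and set
\[
t=\big\lceil\max\{C_1n\log n,\ dn^\delta\}\big\rceil,\qquad \varepsilon^2=\frac{C_1n\log n}{t}.
\]
For large $n$,
\begin{equation}\label{range}
n\le t\le n^2,\qquad \varepsilon\le1,\qquad d/t\le n^{-\delta}.
\end{equation}
We assume $T\ge4t$ and cut the walk into four independent blocks,
\[
\Gamma_T=A\,N\,M\,B,
\]
where $N$, $M$ and $B$ have $t$ gates each and $A$ has the others. Within a block, gates are numbered from the left, starting at $1$.

\medskip
\noindent\textbf{Notation}. (a) $|\cdot|$ and $\ip\cdot\cdot$ are the Euclidean norm and inner product of vectors, matrices and tensors. $D^jf$ is the tensor of $j$th derivatives of $f$.

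(b) A quantity is \emph{polynomially bounded} if it is at most $n^C$, with $C$ not depending on $C_1$. It is \emph{negligible} if, for any prescribed $Q$, it is at most $n^{-Q}$ for all large $n$ once $C_1$ is large enough. An event is negligible if its probability is.

(c) The symbol $n^{o(1)}$ refers to $n\to\infty$ with all constants fixed. All estimates are uniform in the subspace, in $T$, and in the auxiliary rotations below.

\medskip
We use three known facts. Write $\partial_e\varphi(U)=\frac d{ds}\varphi(e^{s\Omega_e}U)|_{s=0}$.
\begin{itemize}
\item[\textbf{F1})] The first nonzero eigenvalue of $-\sum_e\partial_e^2$ on $SO(n)$ is $n-1$. Thus $\operatorname{Var}\varphi(U)\le(n-1)^{-1}\E\sum_e(\partial_e\varphi)^2$. Also $\sum_e|\rho(\Omega_e)v|^2\ge(n-1)|v|^2$ in every orthogonal representation $\rho$, for $v$ orthogonal to the invariant vectors.
\item[\textbf{F2})] (Matrix Freedman inequality \cite{Tr}.) Let $X_1,\ldots,X_t$ be adapted positive semidefinite $m\times m$ matrices, and let $\E_{g-1}$ be the conditional expectation given the past. If $\|X_g\|\le b$ and $\|\sum_g\E_{g-1}X_g\|\le\mu$, then
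\[
P\Big(\Big\|\sum_g(X_g-\E_{g-1}X_g)\Big\|\ge x\Big)\le2m\exp\Big(-\frac{x^2}{2b(\mu+x)}\Big).
\]
\item[\textbf{F3})] (Weingarten formula \cite{CS}.) For a pairing $\alpha$ of $2J$ points, let $\delta_\alpha\in(\R^n)^{\otimes2J}$ be the corresponding product of Kronecker deltas. A \emph{switch} replaces two pairs by two other pairs on the same four points. Let $\dist(\alpha,\beta)$ be the least number of switches that lead from $\alpha$ to $\beta$. For fixed $J$ and large $n$,
\[
\E\,U^{\otimes2J}=\sum_{\alpha,\beta}\Wg(\alpha,\beta)\,\delta_\alpha\delta_\beta',\qquad|\Wg(\alpha,\beta)|\le C_J\,n^{-J-\dist(\alpha,\beta)}.
\]
The moments of $SO(n)$ and $O(n)$ agree in degrees below $n$.
\end{itemize}
We also use the elementary identity
\begin{equation}\label{skew}
\sum_e\ip X{\Omega_e}^2=|X|^2-\tr(X^2)\le2|X|^2 .
\end{equation}
It remains true if all the $\Omega_e$ are conjugated by one rotation.

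A \emph{chain} in a block is an increasing sequence of gates in which consecutive members share a coordinate. The \emph{depth} $L$ of the block is the length of its longest chain. For the block $M$, define antisymmetric matrices $Y_g$ by
\[
\frac{\partial M}{\partial\theta_g}=Y_gM,\qquad\text{so that}\qquad Y_g=(R_1\cdots R_{g-1})\,\Omega_{e_g}(R_1\cdots R_{g-1})'.
\]

\begin{lem}\label{block}
We have $\|\sum_gY_g'Y_g\|\le L$. Outside a negligible event,
\begin{equation}\label{good1}
L\le\frac tn\log n\qquad\text{and}\qquad\Big|\sum_gx_gY_g\Big|^2\le(\log n)^2|x|^2\quad\text{for all }x\in\R^t.
\end{equation}
The same bound on the depth holds for $N$.
\end{lem}

\pf Assign each gate to a layer according to the length of the longest chain that ends with it. Gates in one layer are disjoint, and $M$ is the product of its $L$ layers. Within one layer the $Y_g$ are conjugates of the $\Omega_{e_g}$ by a common rotation. So each layer contributes at most $I$ to $\sum_gY_g'Y_g$.

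A uniform pair meets a given pair with probability at most $4/n$. Hence
\begin{equation}\label{chain}
P(L\ge m)\le\binom tm\Big(\frac4n\Big)^{m-1}\le n\Big(\frac{4et}{nm}\Big)^m .
\end{equation}
This is negligible for $m=\lceil(t/n)\log n\rceil\ge(\log n)^2$.

Finally, regard $X_g=Y_g\otimes Y_g$ as an operator on antisymmetric matrices. Its norm is $2$. By \eqref{skew}, its conditional mean given the earlier gates is $2\binom n2^{-1}I$. Since $t\le n^2$, we may apply \textbf{F2}) with $b=2$, $\mu=8$ and $x=\frac12(\log n)^2$. \fin

Write the angles of $M$ as $\theta_g=\theta_g^0+\varepsilon\xi_g$ modulo $2\pi$, where the $\theta_g^0$ are uniform, the $\xi_g$ are standard normal, and all are independent. This does not change their law. Let $\E_\xi$ denote integration over $\xi=(\xi_1,\ldots,\xi_t)$ alone. The next lemma says that this small noise already produces the Haar moments.

\begin{lem}\label{moments}
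For each fixed $j$, the quantity $\E\,|\E_\xi M^{\otimes j}-\E U^{\otimes j}|^2$ is negligible.
\end{lem}

\pf Let $\rho$ be the $j$th tensor power representation and $K_g=\E_\xi\rho(R_g)$. Both $K_g$ and $K_g'$ fix the invariant vectors and preserve their orthogonal complement. The eigenvalues of $\rho(\Omega_e)$ have the form $\mathrm ik$ with $k$ an integer and $|k|\le j$, and $1-e^{-\varepsilon^2k^2}\ge\varepsilon^2k^2/(2j^2)$ for such $k$. So
\[
|K_g'v|^2=\ip v{\exp(\varepsilon^2\rho(\Omega_{e_g})^2)v}\le|v|^2-\frac{\varepsilon^2}{2j^2}|\rho(\Omega_{e_g})v|^2 .
\]
For $v$ in the complement, \textbf{F1}) shows that the average over $e_g$ is at most $(1-\varepsilon^2/(j^2n))|v|^2$. Iterate over $g=1,\ldots,t$ and sum over an orthonormal basis of the complement. The result is at most $n^j\exp(-\varepsilon^2t/(j^2n))=n^{j-C_1/j^2}$. \fin

The same proof applies to $A$ and $B$. With Jensen's inequality it gives the following rule.
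\begin{itemize}
\item[\textbf{R})] Let $\varphi$ be a polynomial of fixed degree in the entries of $A$ and $B$, whose coefficients are polynomially bounded and independent of $(A,B)$. Then $\E\varphi$ changes by a negligible amount when $A$ and $B$ are replaced by independent Haar matrices.
\end{itemize}

We now turn to the smoothing effect of the block $N$. For $O\in SO(n)$, let $\Theta(O)$ be the symmetric $d\times d$ matrix with entries $\tr(H_aO'H_bO')$. Then $\|\Theta(O)\|\le1$, and \eqref{skew} gives
\begin{equation}\label{tangent}
\sum_e\Pi(\Omega_eO)\,\Pi(\Omega_eO)'=n\,(I-\Theta(O)).
\end{equation}
Regularity is used, apart from the bound $d\le n^{2-\delta}$, only through the next lemma. Its proof is in the Appendix.

\begin{lem}\label{theta}
There is $\lambda\in[0,1/2]$, depending on the subspace, such that for every odd $r$,
\[
\E\tr\big(\Theta(U)^3-\lambda^2\Theta(U)\big)^{2r}\le C_r\,n^{3-\delta r}.
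\]
\end{lem}

Let $W$ be any random rotation independent of $(A,N,B)$. In the next two lemmas $\partial_g$ is the derivative in the $g$th angle of $N$, and
\[
F=\Pi(ANWB),\quad v_g=\partial_gF,\quad\Sigma=\sum_{g=1}^tv_gv_g',\quad\Theta=\Theta(ANWB),\quad\kappa=\frac{2t}{n-1}.
\]

\begin{lem}\label{cov}
Outside a negligible event,
\begin{equation}\label{good2}
\|\Sigma/\kappa-(I-\Theta)\|\le n^{-\delta/16}\qquad\text{and}\qquad\|\Theta^3-\lambda^2\Theta\|\le n^{-\delta/16}.
\end{equation}
\end{lem}

\pf Suppose first that $A$ and $B$ are Haar distributed. Then $O=ANWB$ is Haar distributed and independent of $(A,N)$. Reveal $A$ and $O$, and then the gates $R_1,R_2,\ldots$ of $N$. With $P_g=AR_1\cdots R_{g-1}$ we have $v_g=v_{g,e_g}$, where
\[
v_{g,e}=\Pi(P_g\Omega_eP_g'O).
\]
The vectors $v_{g,e}$ are known before the $g$th gate is revealed. By \eqref{tangent}, in its conjugated form,
\[
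\E_{g-1}v_gv_g'=\frac2{n-1}(I-\Theta).
\]

The matrices $P_g$ and $P_g'O$ are independent and Haar distributed. So each coordinate of $v_{g,e}$ is a difference of two terms $\sqrt n\,x'H_ay$, with $x$ and $y$ independent uniform unit vectors. Such a term has $L^r$ norm at most $C_rn^{-1/2}$. Hence $|v_{g,e}|$ has $L^r$ norm at most $C_r\sqrt{d/n}$. It follows that $\max_{g,e}|v_{g,e}|^2\le n^{\delta/4}d/n$, except with a probability smaller than any power of $n$.

Apply \textbf{F2}) to the matrices $\kappa^{-1}v_gv_g'$, each multiplied by the indicator of the predictable event $\{\max_e|v_{g,e}|^2\le n^{\delta/4}d/n\}$. By \eqref{range} we may take $b=n^{-3\delta/4}$, $\mu=2$ and $x=n^{-\delta/8}$. Since $\|\Sigma\|\le2nt$ always, for each fixed $r$ and large $n$ we obtain
\[
\E\tr(\Sigma/\kappa-I+\Theta)^{2r}\le2n^{2-\delta r/4}.
\]
This trace and the trace in Lemma \ref{theta} are polynomials in $(A,B)$. By \textbf{R}), both bounds hold for the actual $A$ and $B$ up to negligible errors. Markov's inequality with a large odd $r$ finishes the proof. \fin

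\begin{lem}\label{smooth}
Let $f:\R^d\to[-1,1]$ be smooth. It may be random, provided that it does not depend on the angles of $N$.
\begin{itemize}
\item[(i)] Let $Z$ be an independent standard normal vector in $\R^d$ and $s>0$. Then $|\E f(F+sZ)-\E f(F)|\le n^7s+\text{a negligible term}$.
\item[(ii)] Fix $J$ and suppose that $D^jf$ is polynomially bounded for $j\le J$. Let $c\in(\R^d)^{\otimes J}$ be a polynomial of degree $J$ in the entries of $N$, whose coefficients are polynomially bounded and do not depend on the angles of $N$. If $\E|c|^2\le1$, then
\[
|\E\ip c{D^Jf(F)}|\le n^{o(1)}(\E|c|^2)^{1/2}+\text{a negligible term}.
\]
\end{itemize}
\end{lem}

\pf Let $\cG$ be the event that \eqref{good2} holds and that the depth $L$ of $N$ is at most $(t/n)\log n$. Its complement is negligible. Put
\[
S=I+\frac{\Theta+\Theta^2}{1-\lambda^2},\qquad\Delta=I-\kappa^{-1}\Sigma S .
\]
Then $\|S\|\le4$ and $(I-\Theta)S=I-(\Theta^3-\lambda^2\Theta)/(1-\lambda^2)$. So on $\cG$, for large $n$,
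\begin{equation}\label{onG}
\|\Delta\|\le6n^{-\delta/16},\qquad\|\Sigma\|\le3\kappa,\qquad\|\Sigma^{-1}\|\le8/\kappa\le4 .
\end{equation}

(i) Let $\chi=\psi(\lambda_{\min}(\Sigma))$, where $\psi$ vanishes below $1/8$, equals $1$ above $1/4$ and is linear in between. Then $\chi=1$ on $\cG$. For $z\in\R^d$ put $u_g=\chi\ip{v_g}{\Sigma^{-1}z}$, so that $\sum_gu_gv_g=\chi z$. We have $|v_g|,|\partial_hv_g|\le\sqrt{2n}$ and $\|\partial_h\Sigma\|\le4nt$. Hence $u_g$ is Lipschitz in the angles, and $|\sum_g\partial_gu_g|\le Cn^{3/2}t^2|z|\le n^6|z|$. Integration by parts on the torus gives, for every $y\in\R^d$,
\[
|\E\,\chi\ip z{Df(F+y)}|=\Big|\E f(F+y)\sum_g\partial_gu_g\Big|\le n^6|z| .
\]
Therefore $|\E\chi(f(F+z)-f(F))|\le n^6|z|$. Take $z=sZ$ and use $\E|Z|\le n$.

(ii) Here we need a polynomial substitute for $\Sigma^{-1}$. For a large fixed integer $m$ put
\[
\Lambda=\kappa^{-1}S(I+\Delta+\cdots+\Delta^{m-1}),\qquad\text{so that}\qquad\Sigma\Lambda=I-\Delta^m .
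\]
On $\cG$ we have $\|\Lambda\|\le8/\kappa$. Let matrices act on the first index of a tensor. Starting from $c_J=c$, define tensors $c_j$ of order $j$ as follows: let $u_g$ be the contraction of $\Lambda c_j$ with $v_g$ in the first index, and set $c_{j-1}=-\sum_g\partial_gu_g$. The derivative $\partial_g[D^{j-1}f(F)]$ is the contraction of $D^jf(F)$ with $v_g$. So integration by parts gives
\begin{equation}\label{ibp}
\E\ip{c_j}{D^jf(F)}=\E\ip{c_{j-1}}{D^{j-1}f(F)}+\E\ip{\Delta^mc_j}{D^jf(F)} .
\end{equation}

We bound $c_{j-1}$ by Fourier analysis in the angles of $N$. An entry of $N$ is a sum over paths, and the gates met by a path form a chain. Thus its frequencies $k\in\mathbb Z^t$ have entries in $\{-1,0,1\}$, at most $L$ of them nonzero, and so $|k|\le\sqrt L$. Differentiation creates no new frequencies. Each $u_g$ is a polynomial, of degree bounded in terms of $m$ and $J$, in the entries of $N$ and their derivatives. Hence its frequencies satisfy $|k|^2\le CL$ with $C=C(m,J)$. The Cauchy-Schwarz inequality gives $|\hat c_{j-1}(k)|^2\le|k|^2\sum_g|\hat u_g(k)|^2$, and Parseval's identity yields
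\[
\E|c_{j-1}|^2\le C\,\E\Big[L\sum_g|u_g|^2\Big].
\]
On $\cG$,
\[
L\sum_g|u_g|^2=L\ip{\Lambda c_j}{\Sigma\Lambda c_j}\le192\,\frac L\kappa\,|c_j|^2\le192(\log n)\,|c_j|^2 .
\]
Off $\cG$ all these quantities are polynomially bounded. So $\E|c_{j-1}|^2\le n^{o(1)}\E|c_j|^2$ up to a negligible term, and in particular $\E|c_j|^2\le n^{o(1)}$ for all $j$.

By \eqref{onG}, the contribution of $\cG$ to the last term of \eqref{ibp} is at most $n^{-m\delta/16+o(1)}\sup|D^jf|$. Given $Q$, choose $m$ so that this is below $n^{-Q}$, and then choose $C_1$ so that the contribution of $\cG^c$ is as well. Summing \eqref{ibp} over $j$ leaves $\E[c_0f(F)]$, which is at most $(\E|c_0|^2)^{1/2}$ in absolute value. \fin

We next expand in the noise $\xi$ of the block $M$. Let $(P_s)$ be the Ornstein-Uhlenbeck semigroup acting on $\xi$. For a bounded tensor-valued function $w$ put $a_g(w)=\int_0^\infty\partial_{\xi_g}P_sw\,ds$. For $\psi$ bounded with bounded derivatives, one has
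\begin{gather}
\E_\xi\ip w\psi=\ip{\E_\xi w}{\E_\xi\psi}+\sum_g\E_\xi\ip{a_g(w)}{\partial_{\xi_g}\psi},\label{covid}\\
\E_\xi\sum_g|a_g(w)|^2\le\E_\xi|w|^2,\qquad\sum_g|a_g(w)|^2\le\frac{\pi^2}4\sup|w|^2 .\label{abound}
\end{gather}
Here \eqref{covid} is the usual Gaussian covariance identity. The first bound in \eqref{abound} follows from the Hermite expansion, and the second from Mehler's formula and Bessel's inequality. The maps $a_g$ commute with fixed linear maps applied to the values of $w$.

Fix an antisymmetric matrix $Y$ with $\|Y\|\le\pi$, and define
\begin{equation}\label{wdef}
w_1=YM,\qquad w_{j+1}=\varepsilon\sum_ga_g(w_j)\otimes Y_gM .
\end{equation}
Thus $w_j\in(\R^{n\times n})^{\otimes j}$. We call its $j$ factors \emph{slots}; each slot has a row index and a column index. The $w_j$ do not depend on $A$, $N$ or $B$.

\begin{lem}\label{expand}
Fix $J$. The tensors $w_1,\ldots,w_J$ are polynomially bounded. Let $m_j$ be the symmetrization of $\E_\xi w_j$ over its slots. For every smooth $h:\R^{n\times n}\to\R$,
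\begin{equation}\label{exp}
\E_\xi\ip{YM}{Dh(M)}=\sum_{j=1}^{J-1}\ip{m_j}{\E_\xi D^jh(M)}+\E_\xi\ip{w_J}{D^Jh(M)} .
\end{equation}
Moreover, $\E|m_j|$ is negligible for $j<J$.
\end{lem}

\pf By \eqref{abound}, $\sup|w_{j+1}|\le\frac\pi2\sqrt{2t}\,\sup|w_j|$. To obtain \eqref{exp}, apply \eqref{covid} with $w=w_j$ and $\psi=D^jh(M)$ for $j=1,\ldots,J-1$.

Now take $h(X)=\ip\tau{X^{\otimes j}}$, where $j<J$ and $\tau$ is a symmetric unit tensor. The left side of \eqref{exp} equals $\ip\tau{\mathcal Y\,\E_\xi M^{\otimes j}}$, where $\mathcal Y$ is the sum over the slots of left multiplication by $Y$. Haar invariance gives $\mathcal Y\,\E U^{\otimes j}=0$. The right side equals $j!\ip{m_j}\tau$ plus terms that involve $m_1,\ldots,m_{j-1}$. Taking the supremum over $\tau$,
\[
|m_j|\le\pi j\,|\E_\xi M^{\otimes j}-\E U^{\otimes j}|+n^{j/2}\sum_{i<j}|m_i| .
\]
Lemma \ref{moments} and induction complete the proof. \fin

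It remains to show that $w_J$ becomes small when it is measured. A \emph{pattern} $G$ on the slots $1,\ldots,J$ consists of two partial matchings, one of the row indices and one of the column indices. Let $\tr_G$ contract all matched indices. We regard $G$ as a multigraph on the slots. Let $\ell(G)$ be its number of edges and $\nu(G)$ the least size of a vertex cover, that is, of a set of slots that meets every edge. A union of two matchings is bipartite, so $\nu(G)\le J/2$.

\begin{lem}\label{traces}
Write $H_{\mathbf a}=H_{a_1}\otimes\cdots\otimes H_{a_J}$ for $\mathbf a\in\{1,\ldots,d\}^J$. For every pattern $G$, with $\ell=\ell(G)$ and $\nu=\nu(G)$,
\begin{align}
\sum_{\mathbf a}|\tr_GH_{\mathbf a}|^2&\le d^{J-\nu}\,n^{2\nu-\ell},\label{trH}\\
\E|\tr_Gw_J|^2&\le n^{2+o(1)}\Big(\frac nt\Big)^Jn^{\ell}\Big(\frac t{n^2}\Big)^\nu .\label{trw}
\end{align}
\end{lem}

\pf Let $\mathcal C$ be a vertex cover of size $\nu$. Fix the $a_i$ with $i\notin\mathcal C$, which can be done in $d^{J-\nu}$ ways. No edge joins two of these slots, and their tensor product has norm $1$. The sum over the remaining $a_i$ can only increase if each slot of $\mathcal C$ runs through a full orthonormal basis of $\R^{n\times n}$. The enlarged sum does not depend on the basis, so we use matrix units. Each unmatched index in $\mathcal C$ then contributes a factor $n$, and so does each edge inside $\mathcal C$. The edges that leave $\mathcal C$ together contribute the squared norm of the fixed slots, which is $1$. If $\ell_0$ edges lie inside $\mathcal C$, there are $2\nu-\ell-\ell_0$ unmatched indices in $\mathcal C$. The total is $n^{2\nu-\ell}$, which proves \eqref{trH}.

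For \eqref{trw}, let $\tr_j$ contract the edges of $G$ that lie within the first $j$ slots, and put $b_g=a_g(\tr_jw_j)$. By \eqref{wdef}, $\tr_{j+1}w_{j+1}$ is obtained from $\varepsilon\sum_gb_g\otimes Y_gM$ by contracting the $i\in\{0,1,2\}$ edges that join slot $j+1$ to earlier slots. On the event \eqref{good1}, its squared norm is at most $\varepsilon^2\phi_i\sum_g|b_g|^2$, where
\[
\phi_0=(\log n)^2,\qquad\phi_1=\frac tn\log n,\qquad\phi_2=2t .
\]
For $i=0$ this is the second part of \eqref{good1}, applied to each coordinate of the $b_g$. For $i=1$, view $b_g$ as a matrix whose columns are labelled by the contracted index. The sum is then $\sum_gb_gY_gM$ or $\sum_gb_gM'Y_g'$, and we use $\|\sum_gY_g'Y_g\|\le L$. For $i=2$ it is the Cauchy-Schwarz inequality with $|Y_g|^2=2$.

Since $\varepsilon^2=n^{1+o(1)}/t$, the three cases can be written together as
\[
\varepsilon^2\phi_i\le n^{o(1)}\cdot\frac nt\cdot n^i\cdot\Big(\frac t{n^2}\Big)^{\mathbf 1\{i\ge1\}}.
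\]
By \eqref{abound}, $\E\sum_g|b_g|^2\le\E|\tr_jw_j|^2$. The complement of \eqref{good1} adds a negligible term. Now multiply these bounds for $j=1,\ldots,J-1$, starting from $|w_1|^2\le\pi^2n\le\pi^2n^2(n/t)$. The values of $i$ add up to $\ell$. The slots with $i\ge1$ form a vertex cover, so there are at least $\nu$ of them, and $t/n^2\le1$. This gives \eqref{trw} up to a negligible term. That term can be absorbed, because the right side of \eqref{trw} is at least $n^{-2J}$. \fin

\begin{lem}\label{damp}
Let $U_1$ and $U_2$ be Haar distributed, independent of each other and of $w_J$. Let $c$ be obtained by applying $X\mapsto\Pi(U_1XU_2)$ to every slot of $w_J$. Then
\[
\E|c|^2\le n^{2+o(1)}(d/t)^{J/2}.
\]
\end{lem}

\pf The tensor $w_J\otimes w_J$ has $2J$ slots, divided into two halves. For pairings $\alpha_1,\alpha_2$ of these slots, let $\mathcal T_\alpha$, with $\alpha=(\alpha_1,\alpha_2)$, contract the row indices along $\alpha_1$ and the column indices along $\alpha_2$. Put $\dist(\alpha,\beta)=\dist(\alpha_1,\beta_1)+\dist(\alpha_2,\beta_2)$. Applying \textbf{F3}) to $U_1$ and $U_2$ gives
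\begin{equation}\label{wein}
\E|c|^2\le C_J^2\,n^{-J}\sum_{\alpha,\beta}n^{-\dist(\alpha,\beta)}\Big|\sum_{\mathbf a}\mathcal T_\alpha(H_{\mathbf a}\otimes H_{\mathbf a})\Big|\cdot\E|\mathcal T_\beta(w_J\otimes w_J)| .
\end{equation}

Call a pair \emph{internal} if it lies within one half. The internal pairs of $\alpha$ form two patterns $G_1$ and $G_2$, one on each half. The other pairs match the remaining indices of the two halves, so $|\mathcal T_\alpha(x\otimes y)|\le|\tr_{G_1}x|\,|\tr_{G_2}y|$. Set
\[
\ell_\alpha=\ell(G_1)+\ell(G_2),\qquad\nu_\alpha=\nu(G_1)+\nu(G_2)\le J,\qquad z_\alpha=n^{\ell_\alpha/2}\Big(\frac t{n^2}\Big)^{\nu_\alpha/2}.
\]
Lemma \ref{traces} and the Cauchy-Schwarz inequality yield
\begin{gather*}
\Big|\sum_{\mathbf a}\mathcal T_\alpha(H_{\mathbf a}\otimes H_{\mathbf a})\Big|\le d^J\Big(\frac td\Big)^{\nu_\alpha/2}z_\alpha^{-1},\\
\E|\mathcal T_\beta(w_J\otimes w_J)|\le n^{2+o(1)}\Big(\frac nt\Big)^Jz_\beta .
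\end{gather*}

We claim that $z_\beta\le n^{\dist(\alpha,\beta)}z_\alpha$. It is enough to consider one switch. Suppose that it removes $r$ internal pairs and creates $r'\le2$. Then $\ell_\beta-\ell_\alpha=r'-r$. Also $\nu_\alpha\le\nu_\beta+r$, since a cover for $\beta$ becomes a cover for $\alpha$ when one end of each removed pair is added. Because $1\le n^2/t\le n$,
\[
z_\beta/z_\alpha\le n^{(r'-r)/2}\,n^{r/2}\le n .
\]
This proves the claim. Each term of \eqref{wein} is therefore at most $n^{2+o(1)}(d/t)^{J-\nu_\alpha/2}$. We have $\nu_\alpha\le J$ and $d\le t$, and the number of terms depends only on $J$. \fin

\subsection{The Proof of Theorem \ref{main}}\label{s22}
We treat the two parts in turn.

\medskip
\noindent\textbf{Proof of (i) of Theorem \ref{main}}. The idea is that inserting an arbitrary rotation between $N$ and $M$ hardly changes the law of the measurements.

Fix an integer $J>4(K+2)/\delta$ and put $s=n^{-K-8}$. Let $f_0:\R^d\to[-1,1]$ be a smooth function that may depend on the wiring $\mathbf e$. It is enough to show that, uniformly in $f_0$,
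\begin{equation}\label{goal}
|\E f_0(\Pi(\Gamma_T))-\E f_0(\Pi(U))|\le n^{-K},
\end{equation}
where $U$ is independent of the walk. Let $f(x)=\E_Zf_0(x+sZ)$. Then $|f|\le1$. Gaussian integration by parts and Bessel's inequality give $|D^jf|\le\sqrt{j!}\,s^{-j}$, so these derivatives are polynomially bounded. For $V\in SO(n)$ define
\[
\Phi(V)=\E f(\Pi(ANVMB)).
\]

Write $V=e^Y$ with $Y$ antisymmetric and $\|Y\|\le\pi$. For $0\le u\le1$ put $\Pi_u(X)=\Pi(ANe^{uY}XB)$ and $h=f\circ\Pi_u$. Then
\[
\frac d{du}\Phi(e^{uY})=\E\ip{YM}{Dh(M)} .
\]
The function $h$ does not depend on $\xi$, so Lemma \ref{expand} applies. Since $D^jh$ is polynomially bounded, the terms of \eqref{exp} with $j<J$ have negligible expectation. The last term has expectation
\[
\E\ip c{D^Jf(F)},\qquad\text{where}\quad c=\Pi_u^{\otimes J}w_J,\quad F=\Pi(ANe^{uY}MB).
\]

Now $|c|^2$ is a polynomial in $(A,B)$. If $A$ and $B$ are Haar distributed, then $ANe^{uY}$ and $B$ are Haar distributed, independent of each other and of $w_J$. Hence \textbf{R}), Lemma \ref{damp} and \eqref{range} give, for large $C_1$,
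\[
\E|c|^2\le n^{2+o(1)-\delta J/2}\le n^{-2K-2+o(1)}.
\]
Also $c$ is a polynomial of degree $J$ in the entries of $N$. Part (ii) of Lemma \ref{smooth}, with $W=e^{uY}M$, bounds the last term by $n^{-K-1+o(1)}$. Integrating over $u$, we obtain
\[
\sup_{V\in SO(n)}|\Phi(V)-\Phi(I)|\le n^{-K-1+o(1)}.
\]

Finally, let $V$ be Haar distributed and independent of the walk. Then $ANVMB$ is Haar distributed and independent of $\mathbf e$. Therefore
\[
|\E f(\Pi(\Gamma_T))-\E f(\Pi(U))|\le n^{-K-1+o(1)}.
\]
Part (i) of Lemma \ref{smooth}, with $W=M$ and with $W=VM$, lets us replace $f$ by $f_0$ in each expectation, at a cost of $n^{-K-1}$ and a negligible term. Only finitely many requirements have been placed on $C_1$, and they depend only on $\delta$ and $K$. This proves \eqref{goal} for large $n$ and all $T\ge4t$. \fin

\noindent\textbf{Proof of (ii) of Theorem \ref{main}}. The vector $\Pi(\Gamma_T)$ lies in a finite union of smooth images of the $T$-dimensional torus. For $T<d$ this set has Lebesgue measure zero in $\R^d$. By Lemma \ref{theta}, for large $n$ there is $O\in SO(n)$ with $\|\Theta(O)^3-\lambda^2\Theta(O)\|<3/4$. Then $1$ is not an eigenvalue of $\Theta(O)$, and by \eqref{tangent} the restriction of $\Pi$ to $SO(n)$ has rank $d$ at $O$. By analyticity it has rank $d$ almost everywhere. So $\Pi(U)$ has a density, and the two laws are mutually singular. \fin

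\section{Proofs of Theorems \ref{normal} and \ref{unitary}}\label{s3}

We use Theorem 1 of \cite{JM}. It states that the total variation distance between $\mathbf G$ and $\sqrt n$ times the $p\times q$ corner of a Haar matrix on $O(n)$ tends to zero if $pq/n\to0$, and has a positive lower limit if $pq/n\to\sigma\in(0,\infty)$. The corner has the same law under $SO(n)$ unless $p=q=n$.

\medskip
\noindent\textbf{Proof of Theorem \ref{normal}}. Since $\Gamma_T'$ has the law of $\Gamma_T$, we may assume $p\ge q$.

(i) The corner satisfies (a), and $dn^\delta\le n$. Apply Theorem \ref{main} with $K=1$, and then \cite{JM}.

(ii) Let $X$ be the number of indices $i\le p$ that belong to none of $e_1,\ldots,e_T$. Then $\E X=p(1-2/n)^T\ge n^{\delta/3-o(1)}$. Two given indices are both missed with probability
\[
\Big(\frac{(n-2)(n-3)}{n(n-1)}\Big)^T\le\Big(1-\frac2n\Big)^{2T}.
\]
So $\operatorname{Var}X\le\E X$, and $P(X\ge1)\to1$. If $X\ge1$, then $\sqrt n\,\mathbf Z$ has a row with entries in $\{0,\sqrt n\}$. For $\mathbf G$ this event has probability zero.

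(iii) In both cases $pq=O(n)$, so $q=O(\sqrt n)$. If $pq=o(n)$, then for large $n$ the corner satisfies (b) with $\delta/2$ in place of $\delta$. Moreover $n\log n+pq\,n^{\delta/2}=o(T)$. Theorem \ref{main} and \cite{JM} give $D_n\to0$. If $pq/n\to\sigma>0$, then $p\to\infty$. The same comparison applies to the $\lfloor p/2\rfloor\times q$ corner, whose number of entries divided by $n$ tends to $\sigma/2$. By \cite{JM}, its distance from a normal matrix has a positive lower limit. Passing to a submatrix cannot increase the distance, so $\liminf D_n>0$. \fin

\noindent\textbf{Proof of Theorem \ref{unitary}}. We follow Section \ref{s2}, with conjugate transposes in place of transposes. We view $\mathbb C^n$, $\mathbb C^d$ and $\mathbb C^{n\times n}$ as real spaces, with the real part of the Hermitian inner product. The changes are as follows.

\emph{The gates.} Let $E_{ij}$ be the matrix units. Choose a random generator $X_g$ by giving probability $1/(n^2+n)$ to each of $E_{ij}-E_{ji}$ and $\mathrm i(E_{ij}+E_{ji})$ for $i<j$, and probability $2/(n^2+n)$ to each $\mathrm iE_{ii}$. Let $e_g$ be $\{i,j\}$ in the first case, and a uniform pair containing $i$ in the second. Then $e_g$ is uniform, and on the skew-Hermitian matrices
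\begin{equation}\label{iso}
\E\,X_g\otimes X_g=\frac2{n^2+n}\,I .
\end{equation}
Write the gate as $\exp(\theta_gX_g)\widetilde R_g$, with $\theta_g$ uniform and $\widetilde R_g$ Haar distributed on the copy of $U(2)$ at $e_g$. This gate has the required law. We differentiate only in the $\theta_g$, and $X_g$ takes the place of $\Omega_{e_g}$. As before, $|X_g|^2\le2$, the matrix $X_g^*X_g$ is a projection supported on $e_g$, and $\exp(\theta X_g)$ has frequencies in $\{-1,0,1\}$.

\emph{Lemmas \ref{block} and \ref{moments}.} Identity \eqref{iso} replaces the average over $e_g$. The Poincar\'e inequality $\operatorname{Var}\varphi(U)\le(C/n)\E|\nabla\varphi|^2$ on $U(n)$, in the Hilbert-Schmidt metric \cite[Chapter 5]{Me}, replaces \textbf{F1}). In the proof of Lemma \ref{moments} the factor $\widetilde R_g$ does not affect $|K_g'v|$. Only constants change.

\emph{Lemmas \ref{theta} to \ref{expand}.} Use the real orthonormal basis $\{H_a,\mathrm iH_a\}$, which satisfies (a) up to a factor $2$. For two members $H,\widetilde H$ of this basis, the entry of $\Theta(O)$ is $\operatorname{Re}\tr(HO^*\widetilde HO^*)$. Now $\E\Theta(U)=0$, and the computation for case (a) in the Appendix applies with $\lambda=0$. By \eqref{iso}, $\E_{g-1}v_gv_g'=(I-\Theta)/(n+1)$, so we take $\kappa=t/(n+1)$. The rest of these proofs is unchanged, with $Y$ skew-Hermitian.

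\emph{Lemmas \ref{traces} and \ref{damp}.} For $\eta\in\{+,-\}^J$, let $w^\eta$ be the image of a real tensor $w$ under the real multilinear map that sends $(X_1,\ldots,X_J)$ to the complex tensor $X_1^{\eta_1}\otimes\cdots\otimes X_J^{\eta_J}$, where $X^+=X$ and $X^-=\overline X$. Then $|c|^2=2^{-J}\sum_\eta|c^\eta|^2$, so we may fix $\eta$.

The proof of \eqref{trH} applies to the complex orthonormal matrices $H_a$ and their conjugates. The proof of \eqref{trw} applies to $w_J^\eta$, for two reasons: $w\mapsto\tr_j(w^\eta)$ is real linear, and the Hermitian Gram matrix of the skew-Hermitian $Y_g$ is real, so that \eqref{good1} holds for complex $x$. The unitary Weingarten formula \cite{CS} has the form \textbf{F3}), with the same bound, the sum being restricted to pairings that match each $U$ with a $\overline U$. Hence \eqref{wein} holds for $c^\eta$, with the second half conjugated, and Lemma \ref{damp} follows as before.

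Every unitary $V$ equals $e^Y$ with $Y$ skew-Hermitian and $\|Y\|\le\pi$, so the argument of Section \ref{s22} proves the first assertion. For the second, we combine it with the theorem of Jiang \cite{J09} that a $k\times k$ submatrix of $\sqrt n\,U$, with $U$ Haar unitary and $k=o(\sqrt n)$, is asymptotically a standard complex normal matrix in total variation. The last assertion follows from \eqref{chain}, with $T$ in place of $t$ and $m$ a large multiple of $\log n$. \fin

\section{Appendix}\label{s4}

We prove Lemma \ref{theta} with the help of a moment inequality.

\begin{lem}\label{matrixP}
Let $\Psi$ be a smooth map from $SO(n)$ to the symmetric $m\times m$ matrices with $\|\sum_e(\partial_e\Psi)^2\|\le v$ everywhere. For odd $r$,
\[
\E\tr\big(\Psi(U)-\E\Psi(U)\big)^{2r}\le m\Big(\frac{2r^2v}{n-1}\Big)^r .
\]
\end{lem}

\pf Let $X=\Psi(U_1)-\Psi(U_2)$, with $U_1,U_2$ independent and Haar distributed. Then $\E X^r=0$ by symmetry. Diagonalizing $X$ and using
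\[
\Big(\frac{x^r-y^r}{x-y}\Big)^2\le\frac{r^2}2(x^{2r-2}+y^{2r-2}),
\]
we see that $|\partial(X^r)|^2\le r^2\tr(X^{2r-2}(\partial X)^2)$ for any derivative $\partial$. Apply \textbf{F1}) to the entries of $X^r$ on $SO(n)\times SO(n)$, and then H\"older's inequality:
\[
\E\tr X^{2r}\le\frac{2r^2v}{n-1}\,\E\tr X^{2r-2}\le\frac{2r^2v}{n-1}\,m^{1/r}\big(\E\tr X^{2r}\big)^{1-1/r}.
\]
Solve for $\E\tr X^{2r}$ and apply Jensen's inequality in $U_2$. \fin

\noindent\textbf{Proof of Lemma \ref{theta}}. \emph{Case (a).} Take $\lambda=0$ and put $Q_a=H_aU'$, so that $\Theta_{ab}=\tr(Q_aQ_b)$. The $Q_a$ are orthonormal and satisfy (a). From the second moments of $U$ we get $\E\Theta=I/n$. Also
\[
\partial_e\Theta_{ab}=-\tr\big((Q_aQ_b+Q_bQ_a)\Omega_e\big).
\]
For a unit vector $x\in\R^d$ let $Q_x=\sum_bx_bQ_b$, so that $|Q_x|=1$. By \eqref{skew} and (a),
\[
\sum_e|(\partial_e\Theta)x|^2\le4\sum_a\big(|Q_aQ_x|^2+|Q_xQ_a|^2\big)\le8n^{1-\delta}.
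\]
Lemma \ref{matrixP} gives $\E\tr\Theta^{2r}\le C_r\,d\,n^{-\delta r}$. Since $\|\Theta\|\le1$, the same bound holds for $\E\tr\Theta^{6r}$.

\emph{Case (b).} By transposition we may assume $p\ge q$. Take $\lambda=p/n$ and let $Z$ be the $p\times q$ corner of $U$. As an operator on $p\times q$ matrices, $\Theta X=ZX'Z$, and so $\Theta^3X=Z(Z'Z)X'Z(Z'Z)$. Since $\|Z\|\le1$,
\[
\|\Theta^3-\lambda^2\Theta\|\le2\|Z'Z-\lambda I\| .
\]
Let $U_q$ consist of the first $q$ columns $u_1,\ldots,u_q$ of $U$, and let $P$ be the projection on the first $p$ coordinates. Then $Z'Z=U_q'PU_q$ has mean $\lambda I$. For a unit vector $x\in\R^q$ and $y=U_qx$, \eqref{skew} gives
\[
\sum_e|\partial_e(Z'Z)x|^2=\sum_{i=1}^q\sum_e\ip{Pu_iy'-u_i(Py)'}{\Omega_e}^2\le8q .
\]
By Lemma \ref{matrixP}, $\E\|Z'Z-\lambda I\|^{2r}\le C_r\,q\,(q/n)^r$. Multiply by $d\le n^2$ and use $q\le n^{1-\delta}$. \fin

\begin{thebibliography}{99}

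\bibitem{AA} S. Aaronson and A. Arkhipov, The computational complexity of linear optics, \emph{Theory Comput.} 9 (2013), 143--252.

\bibitem{AC} N. Ailon and B. Chazelle, The fast Johnson-Lindenstrauss transform and approximate nearest neighbors, \emph{SIAM J. Comput.} 39 (2009), 302--322.

\bibitem{CS} B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, \emph{Comm. Math. Phys.} 264 (2006), 773--795.

\bibitem{DF} P. Diaconis and D. Freedman, A dozen de Finetti-style results in search of a theory, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 397--423.

\bibitem{Fa} M. Fathi, Higher-order Stein kernels for Gaussian approximation, \emph{Studia Math.} 256 (2021), 241--258.

\bibitem{GOJ} B. Go, C. Oh and H. Jeong, On computational complexity and average-case hardness of shallow-depth boson sampling, preprint, 2024.

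\bibitem{HLT} J. Haah, Y. Liu and X. Tan, Efficient approximate unitary designs from random Pauli rotations, \emph{Proc. FOCS} (2024).

\bibitem{Has} W. K. Hastings, Monte Carlo sampling methods using Markov chains and their applications, \emph{Biometrika} 57 (1970), 97--109.

\bibitem{HT} D. Huang and J. A. Tropp, From Poincar\'e inequalities to nonlinear matrix concentration, \emph{Bernoulli} 27 (2021), 1724--1744.

\bibitem{JaM} V. Jain and C. Mizgerd, Total variation cutoff for Kac's walk on the sphere, arXiv:2607.13401.

\bibitem{JPSSS} V. Jain, N. S. Pillai, A. Sah, M. Sawhney and A. Smith, Fast and memory-optimal dimension reduction using Kac's walk, \emph{Ann. Appl. Probab.} 32 (2022), 4038--4064.

\bibitem{J06} T. Jiang, How many entries of a typical orthogonal matrix can be approximated by independent normals?, \emph{Ann. Probab.} 34 (2006), 1497--1529.

\bibitem{J09} T. Jiang, Approximation of Haar distributed matrices and limiting distributions of eigenvalues of Jacobi ensembles, \emph{Probab. Theory Related Fields} 144 (2009), 221--246.

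\bibitem{JM} T. Jiang and Y. Ma, Distances between random orthogonal matrices and independent normals, \emph{Trans. Amer. Math. Soc.} 372 (2019), 1509--1553; arXiv:1704.05205.

\bibitem{YJ} Y. Jiang, Resolvent characteristics and quadratic mixing of Kac's walk on $SO(n)$, arXiv:2609.08018.

\bibitem{Liu} T. Liu, Kac's walk on rotation matrices mixes in $\Theta(n^2)$ steps: a proof discovered with AI, arXiv:2608.29403.

\bibitem{Me} E. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.

\bibitem{NP} I. Nourdin and G. Peccati, Cumulants on the Wiener space, \emph{J. Funct. Anal.} 258 (2010), 3775--3791.

\bibitem{PS17} N. S. Pillai and A. Smith, Kac's walk on $n$-sphere mixes in $n\log n$ steps, \emph{Ann. Appl. Probab.} 27 (2017), 631--650.

\bibitem{PS26} N. S. Pillai and A. Smith, Kac's walk on rotation matrices mixes in $n^2\log n$ steps, arXiv:2604.23828.

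\bibitem{PSV} N. S. Pillai, A. Smith and V. Vaikuntanathan, On the pseudo-mixing of Kac's walk, arXiv:2608.17374.

\bibitem{SGGM} L. Shou, A. V. Gorshkov, V. Galitski and S. H. Miller, Proof of the hiding conjecture for Gaussian boson sampling with an arbitrary number of squeezed input modes, arXiv:2608.19314.

\bibitem{St} K. Stewart, Total variation approximation of random orthogonal matrices by Gaussian matrices, arXiv:1704.06641.

\bibitem{Tr} J. A. Tropp, Freedman's inequality for matrix martingales, \emph{Electron. Commun. Probab.} 16 (2011), 262--270.

\end{thebibliography}

\end{document}
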